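\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pf}{\noindent Proof: }

\begin{document}
\title{A Short Proof of He's Unitarity Theorem\\ for Type I Dual Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hongyu He proved that Li's Hermitian form $(,)_\pi$ is positive semidefinite, and hence that the theta lift of $\pi$ is unitary when the form is nonzero, under an integrability condition on generic isotropy groups and a temperedness condition on a tensor product. We give a short proof for all type I dual pairs. The Schur test places a Gram matrix of matrix coefficients over the reduced $C^*$-algebra, and the positivity of that matrix is evident in the regular representation. The same estimate shows that the form converges. Orbital integrals and approximations of positive definite functions are not needed.
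\end{abstract}

\section{Introduction}

Fix an irreducible dual pair $(G_1,G_2)$ of type I. Thus $D$ is $\mb R$, $\mb C$ or $\mb H$ with an involution, and $G_i$ is the isometry group of a nondegenerate form on a $D$-space $V_i$, one form being Hermitian and the other skew-Hermitian. We write $MG_i$ for the metaplectic double cover, $\epsilon$ for the nontrivial element of its kernel, $\omega$ for the oscillator representation and $\mc P$ for the Harish-Chandra module of $\omega$. A superscript $c$ denotes the complex conjugate representation. A unitary representation is called \emph{tempered} if it is weakly contained in the regular representation.

Let $\pi$ be an irreducible unitary representation of $MG_1$ with $\pi(\epsilon)=-1$. We denote its Harish-Chandra module by $\pi$ as well. Li's form \cite{li} on $\mc P\otimes\pi^c$ is
\begin{equation}\label{form}
(\phi\otimes v,\psi\otimes u)_\pi=\int_{MG_1}(\omega(g)\phi,\psi)\,(u,\pi(g)v)\,dg .
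\end{equation}
Following \cite{he00}, $\pi$ is in the \emph{semistable range} if these integrands lie in $L^{1-\delta}$ for all small $\delta\ge0$.

Suppose that $V_2$ is an orthogonal sum $V_2^0\oplus V_2'$, where $V_2^0=X_2^0\oplus Y_2^0$ with $X_2^0$ and $Y_2^0$ isotropic. The group $G_1$ acts on
$$X=\Hom_D(V_1,X_2^0)$$
by $gx=x\circ g^{-1}$. Let $L$ be the resulting unitary representation on $L^2(X)$. The oscillator representation attached to $V_2^0$ restricts on the cover of $G_1$ to $\xi\otimes L$, for a unitary character $\xi$. Let $\omega'$ be the oscillator representation attached to $V_2'$, and put
$$\pi_0=\omega'^{\,c}\otimes\pi\otimes\overline\xi .$$
The signs coming from the covers cancel, so $\pi_0$ is a representation of $G_1$.

A map $x\in X$ is \emph{generic} if it is surjective and its kernel is nondegenerate. If $V_1$ has no nondegenerate subspace of the required dimension, one asks instead that the kernel have a one-dimensional radical. The following is the main theorem of \cite{he03}.

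\begin{thm}[Main Theorem]\label{main}
Let $\Xi$ be Harish-Chandra's basic spherical function on $G_1$. Assume that
\begin{enumerate}
\item $\Xi$ is integrable on the isotropy group of every generic $x\in X$;
\item $\pi_0$ is tempered.
\end{enumerate}
Then $\pi$ is in the semistable range and $(,)_\pi$ is positive semidefinite. If $(,)_\pi\neq0$, the theta lift $\theta(\pi)$ is unitary.
\end{thm}

\noindent{\it Remarks:}
\begin{enumerate}
\item In \cite{he03}, Condition 1 is imposed on all two-sided translates of $\Xi$. This is equivalent, by (S2) below. That the two conditions imply semistability is stated there as a remark, and is proved here.

\item Condition 2 appears with $\omega'^{\,c}$ in the body of \cite{he03} and with $\omega'$ in its introduction. The two versions are equivalent (Section \ref{conj}).

\item He's proof splits (\ref{form}) into integrals over isotropy groups. It then approximates tempered matrix coefficients by compactly supported $K$-finite ones, with a uniform bound taken from Cowling, Haagerup and Howe \cite{chh}. The general positivity theorem of Harris, Li and Sun \cite[Theorem A.5]{hls} is the closest result to our Theorem \ref{pos}. As far as we know, its proof also rests on that approximation. Sakellaridis \cite[Proposition 3.3.1]{sak} treats tempered $\pi$, using \cite{chh} and the Plancherel formula. A later theorem of He \cite{he09}, which extends work of Godement \cite{go}, requires $\pi_0$ to be square integrable and so does not cover Theorem \ref{main}. Our proof of positivity uses only the functional equation of $\Xi$ and the fact that $*$-homomorphisms preserve positivity.

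\item The ingredients are known, and we claim only the shortened argument. Lemma \ref{schur} is Herz's inequality \cite{herz}. The interpretation of Li's form as a $C^*$-valued inner product is due to Mesland and \c{S}eng\"un \cite{ms} and to Goffeng, Mesland and \c{S}eng\"un \cite{gms}; see the survey \cite{sen}. In \cite{ms} the positivity of Li's form is quoted from \cite{hls} and \cite{sak}, whereas we deduce it from positivity in the $C^*$-algebra. Testing the latter in the regular representation is familiar from \cite{go} and \cite{rieffel}. The Gaussian estimate of Part II is essentially Li's \cite[Section 3]{li}. The comparison of exponents in Part III is of the kind studied by Benoist and Kobayashi \cite{bk}.
\end{enumerate}

Part I contains the whole positivity argument. Parts II and III check its hypothesis: Part II reduces the hypothesis to a numerical inequality, and Part III derives the inequality from Condition 1. Part IV concludes. From now on $G=G_1$.

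\section{Part I: A Positivity Theorem}

Let $K$ be a maximal compact subgroup of $G$, and let $G=K\exp(\f a)K$ be a Cartan decomposition. For $Y\in\f a$, let $\rho(Y)$ be half the sum of the positive eigenvalues of $\ad Y$, counted with multiplicity. We use the following standard facts (\cite[Sections 2.4 and 4.6]{gv}, \cite[Sections 2.4 and 4.5]{wallach}). Only the first is needed in this Part.
\begin{itemize}
\item[(S1)] $\Xi$ is continuous, positive and $K$-biinvariant, $\Xi(g^{-1})=\Xi(g)$, and $\int_K\Xi(xky)\,dk=\Xi(x)\Xi(y)$.
\item[(S2)] For $x,y$ in a fixed compact set, $\Xi(xgy)\ge c\,\Xi(g)$ for all $g$, with a constant $c>0$.
\item[(S3)] $e^{-\rho(Y)}\le\Xi(\exp Y)\le C(1+|Y|)^{\nu}e^{-\rho(Y)}$ for some constants $C,\nu$.
\item[(S4)] $\int_GF\le C\int_{\f a}F(\exp Y)e^{2\rho(Y)}dY$ for every $K$-biinvariant $F\ge0$.
\end{itemize}
Let $\lambda$ be the left regular representation of $G$. The reduced $C^*$-algebra $C_r^*(G)$ is the norm closure of $\lambda(L^1(G))$. A unitary representation $\tau$ is tempered if and only if
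\begin{equation}\label{weak}
\|\tau(f)\|\le\|\lambda(f)\|\qquad(f\in L^1(G));
\end{equation}
see \cite[Theorem F.4.4]{bhv}. In that case $\lambda(f)\mapsto\tau(f)$ extends to a $*$-representation of $C_r^*(G)$.

\subsection{The Schur Test}

\begin{lem}\label{schur}
Let $F\ge0$ be measurable and $K$-biinvariant, with $I=\int_GF\Xi<\infty$. If $f$ is measurable and $|f|\le F$, then left convolution by $f$ is a bounded operator $\lambda(f)$ on $L^2(G)$, of norm at most $I$.
\end{lem}

\pf Averaging over $K$ and using (S1), we get
$$\int_GF(g)\Xi(gy)\,dg=I\,\Xi(y)=\int_GF(g)\Xi(g^{-1}y)\,dg .$$
So for $h,h'\in L^2(G)$, the Cauchy--Schwarz inequality gives
\begin{align*}
\Big(\iint F(g)\,|h(y)h'(gy)|\,dg\,dy\Big)^2
&\le\iint F(g)\frac{\Xi(gy)}{\Xi(y)}|h(y)|^2\,dg\,dy\\
&\qquad\times\iint F(g)\frac{\Xi(g^{-1}x)}{\Xi(x)}|h'(x)|^2\,dg\,dx
=I^2\|h\|^2\|h'\|^2 .
\end{align*}
Q.E.D.

\subsection{Convergence and Positivity}

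\begin{thm}\label{pos}
Let $\sigma$ and $\tau$ be unitary representations of $G$, with $\tau$ tempered. Let $F\ge0$ be continuous and $K$-biinvariant, with $\int_GF\Xi<\infty$.
\begin{enumerate}
\item For all $u,v\in\mc H_\tau$, the function $F(g)(\tau(g)u,v)$ is integrable.
\item Let $\phi_1,\dots,\phi_s\in\mc H_\sigma$ satisfy $|(\sigma(g)\phi_j,\phi_i)|\le F(g)$ for all $i,j,g$. Let $v_1,\dots,v_s\in\mc H_\tau$ and $w=\sum\phi_i\otimes v_i$. Then
$$\int_G((\sigma\otimes\tau)(g)w,w)\,dg$$
converges absolutely and is nonnegative.
\end{enumerate}
\end{thm}

\pf Let $\chi_n$ be the characteristic functions of an increasing sequence of compact $K$-biinvariant sets that exhaust $G$.

(1) Choose $f$ with $|f|=\chi_nF$ and $f(g)(\tau(g)u,v)\ge0$. By (\ref{weak}) and Lemma \ref{schur},
$$\int_G\chi_n(g)F(g)\,|(\tau(g)u,v)|\,dg=(\tau(f)u,v)\le\|u\|\,\|v\|\int_GF\Xi .$$
Now let $n\to\infty$.

(2) Absolute convergence follows from (1). Put $f_{ij}(g)=(\sigma(g)\phi_j,\phi_i)$. By Lemma \ref{schur},
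$$\|\lambda(f_{ij})-\lambda(\chi_nf_{ij})\|\le\int_G(1-\chi_n)F\Xi\longrightarrow0 .$$
Hence the matrix $T=[\lambda(f_{ij})]$ belongs to the $C^*$-algebra $M_s(C_r^*(G))$. It is positive, because for $h=(h_j)\in C_c(G)^s$,
$$(Th,h)=\sum_{i,j}\iint f_{ij}(xy^{-1})h_j(y)\overline{h_i(x)}\,dx\,dy
=\Big\|\sum_j\int_Gh_j(y)\sigma(y^{-1})\phi_j\,dy\Big\|^2 .$$
Applying $\tau$ to each entry is a $*$-representation of $M_s(C_r^*(G))$, so $\tau(T)$ is positive too. With $v=(v_j)$ we obtain
$$0\le(\tau(T)v,v)=\lim_n\sum_{i,j}(\tau(\chi_nf_{ij})v_j,v_i)=\int_G((\sigma\otimes\tau)(g)w,w)\,dg .$$
Q.E.D.

\section{Part II: The Mixed Model and the Gaussian}

\subsection{Setup}

The oscillator representation of an orthogonal sum is the tensor product of those of the summands \cite[Section 4]{li}. Thus $\omega=\xi\otimes L\otimes\omega'$ on the cover of $G$, and
\begin{equation}\label{mixed}
\omega\otimes\pi^c=L\otimes\pi_0^c,\qquad\mc P=\mc P^0\otimes\mc P' .
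\end{equation}
Here $\mc P^0$ consists of the polynomials on $X$ times a fixed Gaussian, and $\mc P'$ is the Harish-Chandra module of $\omega'$. Put
$$d=\dim_{\mb R}D,\qquad m=\dim_DV_1,\qquad l=\dim_DX_2^0 .$$
Write $V_1$ as the orthogonal sum of an anisotropic space and hyperbolic planes $E_1,\dots,E_r$, where $E_i$ has a basis of isotropic vectors $e_i,f_i$. The group $G$ is compact exactly when $r=0$. Let $Z_i\in\f g$ act by $1$ on $e_i$, by $-1$ on $f_i$ and by $0$ on $E_i^\perp$. We may assume that $\f a=\bigoplus\mb RZ_i$, and that $K$ preserves a Euclidean structure on $V_1$ for which the $Z_i$ are symmetric. Give $X$ the Hilbert--Schmidt norm for this structure and any one on $X_2^0$. On $X$, the eigenvalues $1$ and $-1$ of $Z_i$ each have real multiplicity $dl$.

Suppose $r\ge1$. The positive eigenvalues of $\ad Z_i$ lie in $\{1,2\}$. The map $Y\mapsto Yf_i$ identifies the first eigenspace with $E_i^\perp$, and the second with a real subspace of the line through $e_i$. The dimension $d_0$ of that subspace is at most $d$, with equality only when the form on $V_1$ is alternating. Hence
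\begin{equation}\label{rho}
\rho_1:=\rho(Z_i)=\tfrac12d(m-2)+d_0 ,
\end{equation}
independently of $i$.

\subsection{A Majorant}

\begin{lem}\label{gauss}
Suppose that $r=0$ or $dl>\rho_1$. There is a continuous $K$-biinvariant function $F$, with $0<F\le1$, such that
\begin{enumerate}
\item for any $\phi,\psi\in\mc P^0$, the function $|(L(g)\phi,\psi)|$ is bounded by a multiple of $F$;
\item $F^\alpha\Xi$ is integrable for some $\alpha\in(0,1)$, and $F^b$ is integrable for all large $b$.
\end{enumerate}
\end{lem}

\pf If $r=0$, take $F=1$. Otherwise let $\gamma(x)=e^{-\eta|x|^2}$, with $\eta>0$ so small that each element of $\mc P^0$ is bounded by a multiple of $\gamma$. Then $F(g)=(L(g)\gamma,\gamma)/\|\gamma\|^2$ satisfies (1). The Gaussian integral factors over the eigenspaces of $\f a$, which gives
$$F\Big(\exp\sum t_iZ_i\Big)=\prod_i(\cosh t_i)^{-dl}\le Ce^{-dl\sum|t_i|}.$$
Since $\rho(Y)$ is one quarter of the sum of the absolute values of the roots at $Y$, it is a seminorm. So $\rho(\sum t_iZ_i)\le\rho_1\sum|t_i|$. By (S3) and (S4), $F^\alpha\Xi$ is integrable when $\alpha dl>\rho_1$, and $F^b$ is integrable when $b\,dl>2\rho_1$. Q.E.D.

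\section{Part III: One Isotropy Group}

Since $\Xi(g^{-1})=\Xi(g)$, it does not matter whether Condition 1 refers to left or right Haar measure. We use the left one.

\begin{lem}\label{size}
If $r\ge1$ and Condition 1 holds, then $dl>\rho_1$.
\end{lem}

\pf Put $Z=Z_1$ and $a_t=\exp tZ$.

Suppose first that $l\ge m-1$. By (\ref{rho}), $dl-\rho_1\ge\frac12dm-d_0\ge0$, and $dl=\rho_1$ forces $m=2$, $l=1$, $d_0=d$. In that case $G=SL_2(D)$ with $D=\mb R$ or $\mb C$. A generic isotropy group consists of the matrices $n_z=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$, $z\in D$. By (S3), $\Xi(n_z)\ge\|n_z\|^{-d}\ge(1+|z|)^{-d}$. This is not integrable on $D$, so Condition 1 excludes the case.

Now suppose that $l\le m-2$. Choose $W\subset E_1^\perp$ of dimension $m-2-l$. We can take $W$ nondegenerate, unless the form is alternating and $m-l$ is odd, in which case we take it with a one-dimensional radical. A surjection $x\in X$ with kernel $E_1\oplus W$ is then generic, and its isotropy group $H$ contains every $a_t$. Let $\f n\subset\f h$ be the sum of the positive eigenspaces of $\ad Z$ in $\f h$, and let $\beta$ be the trace of $\ad Z$ on $\f n$. The map $Y\mapsto Yx$ embeds $\f g/\f h$ in $X$ and commutes with the action of $Z$. Comparing the sums of the positive eigenvalues gives
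$$2\rho_1-\beta\le dl .$$
It therefore suffices to show that $\beta<\rho_1$.

Let $N=\exp\f n$, and let $Q$ be the stabilizer in $H$ of the line through $f_1$. The Lie algebra of $Q$ is the sum of the nonpositive eigenspaces of $\ad Z$ in $\f h$, and $N\cap Q=\{1\}$. So multiplication embeds $N\times Q$ as an open subset of $H$. On it, left Haar measure is invariant under $N$, and hence is the product of Haar measure on $N$ with a measure on $Q$. Fix compact neighborhoods $A\subset N$ and $B\subset Q$ of the identity. The set
$$S_t=Aa_{-t}B=a_{-t}\,(a_tAa_{-t})\,B$$
has measure $e^{\beta t}\operatorname{vol}(AB)$. For $t\ge0$ we have $\Xi\ge ce^{-\rho_1t}$ on $S_t$, by (S2) and (S3). As $t\to\infty$, the set $S_t$ leaves every compact set, so Condition 1 gives $\int_{S_t}\Xi\to0$. Thus $e^{(\beta-\rho_1)t}\to0$, that is, $\beta<\rho_1$. Q.E.D.

\section{Part IV: Positivity and Unitarity}

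\subsection{Proof of the Main Theorem}

By Lemma \ref{size}, the function $F$ of Lemma \ref{gauss} is available. The representation $\tau=\pi_0^c$ is tempered, because $\lambda^c\cong\lambda$. By (\ref{mixed}), the space $\mc P\otimes\pi^c$ lies in the algebraic tensor product $\mc P^0\otimes\mc H_\tau$, and up to the normalization of Haar measure,
$$(w,w')_\pi=\int_G((L\otimes\tau)(g)w,w')\,dg .$$

\noindent{\it Convergence and positivity.} Apply Theorem \ref{pos} with $\sigma=L$ and a multiple of $F$. It shows that this integral converges absolutely, and that $(w,w)_\pi\ge0$ for every $w$.

\medskip
\noindent{\it Semistability.} The integrand is bounded by a finite sum of functions $F|c|$, where $c$ is a matrix coefficient of $\tau$. For $0<\delta<1$, H\"older's inequality gives
$$\int_G(F|c|)^{1-\delta}\le\Big(\int_GF^\alpha|c|\Big)^{1-\delta}\Big(\int_GF^{(1-\alpha)(1-\delta)/\delta}\Big)^{\delta}.$$
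The first factor is finite by Theorem \ref{pos}(1) applied to $F^\alpha$. The second is finite for small $\delta$ by Lemma \ref{gauss}.

\medskip
\noindent{\it Unitarity.} Let $K_i$ be the maximal compact subgroup of $G_i$. Let $\Theta(\pi)$ be the space of $(\f g_1,MK_1)$-coinvariants of $\mc P\otimes\pi^c$, so that $\pi\otimes\Theta(\pi)$ is the maximal $\pi$-isotypic quotient of $\mc P$. By Howe's theorem \cite[Theorem 2.1]{howe}, a nonzero $\Theta(\pi)$ is an admissible $(\f g_2,MK_2)$-module of finite length with a unique irreducible quotient. That quotient is $\theta(\pi)$ by definition.

The form $(,)_\pi$ is $(\f g_2,MK_2)$-invariant, since its integrand is. The right invariance of $dg$ gives $(kw,w')_\pi=(w,w')_\pi$ for $k\in MK_1$. For $Y\in\f g_1$, integrate the identity
$$(g\exp(Y)w,w')-(gw,w')=\int_0^1(g\exp(sY)Yw,w')\,ds$$
over $G$. Fubini's theorem applies because $Yw\in\mc P\otimes\pi^c$, and it gives $(Yw,w')_\pi=0$. So the quotient $\mc Q$ of $\mc P\otimes\pi^c$ by the radical of the form is a quotient of $\Theta(\pi)$.

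If $(,)_\pi\ne0$, then $\mc Q$ is nonzero and carries an invariant positive definite form. Being admissible of finite length, it is a direct sum of irreducible unitary modules. By Howe's theorem there is only one summand, and it is $\theta(\pi)$. Q.E.D.

\subsection{The Two Versions of Condition 2}\label{conj}

This subsection serves only to justify Remark 2. If $G$ is $O(1,1)$ or $O(2,\mb C)$, it is amenable, and all of its unitary representations are tempered. Otherwise $G$ has compact center. Then Theorems 1 and 2 of \cite{chh} give the following test. Fix a set of $K$-finite vectors that spans a dense subspace of a unitary representation. The representation is tempered if and only if the diagonal coefficients of these vectors lie in $L^p(G)$ for all $p>2$.

Apply the test to the vectors $\phi\otimes u$, with $\phi\in\mc P'$ and $u\in\pi$. In both $\omega'\otimes\pi\otimes\overline\xi$ and $\omega'^{\,c}\otimes\pi\otimes\overline\xi$, the diagonal coefficient has absolute value $|(\omega'(g)\phi,\phi)(\pi(g)u,u)|$. So one of these representations is tempered exactly when the other is.

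\subsection{$G_1=Sp_{2n}(\mb R)$ and $G_1=O(p,q)$}

Condition 1 was used only to obtain $dl>\rho_1$, so the theorem also holds with this inequality in its place. By (\ref{rho}), the inequality reads $l\ge n+1$ for $Sp_{2n}(\mb R)$, and $2l\ge p+q-1$ for $O(p,q)$ with $pq\neq0$.

\begin{thebibliography}{99}
\bibitem{bhv} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.
\bibitem{bk} Y. Benoist and T. Kobayashi, Tempered reductive homogeneous spaces, \emph{J. Eur. Math. Soc.} 17 (2015), 3015--3036.
\bibitem{chh} M. Cowling, U. Haagerup and R. Howe, Almost $L^2$ matrix coefficients, \emph{J. Reine Angew. Math.} 387 (1988), 97--110.
\bibitem{gv} R. Gangolli and V. S. Varadarajan, \emph{Harmonic Analysis of Spherical Functions on Real Reductive Groups}, Springer, 1988.
\bibitem{go} R. Godement, Les fonctions de type positif et la th\'eorie des groupes, \emph{Trans. Amer. Math. Soc.} 63 (1948), 1--84.
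\bibitem{gms} M. Goffeng, B. Mesland and M. H. \c{S}eng\"un, Theta correspondence via group $C^*$-algebras, arXiv:2412.07501.
\bibitem{hls} M. Harris, J.-S. Li and B. Sun, Theta correspondences for close unitary groups, in \emph{Arithmetic Geometry and Automorphic Forms}, Adv. Lect. Math. 19, International Press, 2011, 265--307.
\bibitem{he00} H. He, Theta correspondence I. Semistable range: construction and irreducibility, \emph{Commun. Contemp. Math.} 2 (2000), 255--283.
\bibitem{he03} H. He, Unitary representations and theta correspondence for type I classical groups, \emph{J. Funct. Anal.} 199 (2003), 92--121; arXiv:math/0210371.
\bibitem{he09} H. He, On matrix-valued square integrable positive definite functions, arXiv:0905.0169.
\bibitem{herz} C. Herz, Sur le ph\'enom\`ene de Kunze--Stein, \emph{C. R. Acad. Sci. Paris S\'er. A} 271 (1970), 491--493.
\bibitem{howe} R. Howe, Transcending classical invariant theory, \emph{J. Amer. Math. Soc.} 2 (1989), 535--552.
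\bibitem{li} J.-S. Li, Singular unitary representations of classical groups, \emph{Invent. Math.} 97 (1989), 237--255.
\bibitem{ms} B. Mesland and M. H. \c{S}eng\"un, Equal rank local theta correspondence as a strong Morita equivalence, arXiv:2207.13484.
\bibitem{rieffel} M. A. Rieffel, Proper actions of groups on $C^*$-algebras, in \emph{Mappings of Operator Algebras}, Progr. Math. 84, Birkh\"auser, 1990, 141--182.
\bibitem{sak} Y. Sakellaridis, Plancherel decomposition of Howe duality and Euler factorization of automorphic functionals, arXiv:1610.06202.
\bibitem{sen} M. H. \c{S}eng\"un, Theta correspondence as a $C^*$-correspondence, arXiv:2607.04933.
\bibitem{wallach} N. Wallach, \emph{Real Reductive Groups I}, Academic Press, 1988.
\end{thebibliography}

\end{document}
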